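# A short proof of the duality, determinant and Pfaffian formulas for Ginibre and truncated Haar matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Serebryakov and Simm computed averages of products of characteristic polynomials for real and complex Ginibre matrices and for truncated Haar matrices. We give one short proof for all four ensembles, including sources and constants. The polar decomposition transfers the duality from Gaussian to Haar matrices, and the QR decomposition gives the determinants and Pfaffians. The proof uses no eigenvalue or singular value density, no zonal or Jack polynomials, no Selberg-type integral and no Howe duality.

## 1. The theorem

Put $(\mathbb F,\mathcal U_n,\beta)=(\mathbb C,\mathrm U(n),2)$ in the complex case and $(\mathbb R,\mathrm O(n),1)$ in the real case. Let $T$ be an $M\times M$ random matrix over $\mathbb F$ of one of two kinds.

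* **Ginibre:** the entries are independent standard Gaussians, with $\mathbb E|T_{ab}|^2=1$. Put $\gamma_l=l!$.
* **Truncated:** $T$ is the upper left block of a Haar matrix in $\mathcal U_N$, where $N\ge M$. Put $\gamma_l=l!/(N-M+l)!$.

Write
$$K_m(t)=\sum_{l=0}^{m-1}\frac{t^l}{\gamma_l},\qquad \Delta(z)=\prod_{i<j}(z_j-z_i),\qquad Z=\operatorname{diag}(z),\quad W=\operatorname{diag}(w).$$

In the complex case let $\mathcal X=\mathbb C^{k\times k}$ and $p=2k$. In the real case let $\mathcal X$ be the space of complex antisymmetric $2k\times2k$ matrices, and let $p=2k-1$.

The dual random matrix $X\in\mathcal X$ is defined as follows. If $T$ is Ginibre, the free entries of $X$ are independent standard complex Gaussians. If $T$ is truncated, $X$ has the law
$$d\mu_N=\mathcal Z_N^{-1}\det(I+X^\dagger X)^{-\beta N/2-p}\,dX .$$

**Theorem** ([SS, Theorems 1.1, 1.3, 1.4, 1.5]). *Let $\Omega,\Sigma$ be arbitrary complex $M\times M$ matrices.*

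*(a) In the complex case,*
$$\mathcal R:=\mathbb E\prod_{j=1}^k\det(\Omega T-z_j)\det(\Sigma T^\dagger-w_j)=\det(ZW)^M\,\mathbb E\det(I+\Omega\Sigma\otimes Z^{-1}XW^{-1}X^\dagger).\tag{1}$$
*If $\Omega=\Sigma=I$, then*
$$\mathcal R=\mathbb E\det\begin{pmatrix}Z&X\\-X^\dagger&W\end{pmatrix}^{M}=\Big(\prod_{j=0}^{k-1}\gamma_{M+j}\Big)\frac{\det[K_{M+k}(z_iw_j)]_{i,j=1}^k}{\Delta(z)\Delta(w)}.\tag{2}$$

*(b) In the real case,*
$$\mathcal R:=\mathbb E\prod_{j=1}^{2k}\det(\Omega T-z_j)=\det(Z)^M\,\mathbb E\det(I+\Omega\Omega^{\mathsf T}\otimes Z^{-1}XZ^{-1}X^\dagger)^{1/2}.\tag{3}$$
*If $\Omega=I$, then*
$$\mathcal R=(-1)^{kM}\,\mathbb E\operatorname{Pf}\begin{pmatrix}X&Z\\-Z&X^\dagger\end{pmatrix}^{M}=\Big(\prod_{j=0}^{k-1}\gamma_{M+2j}\Big)\frac{\operatorname{Pf}[(z_j-z_i)K_{M+2k-1}(z_iz_j)]_{i,j=1}^{2k}}{\Delta(z)}.\tag{4}$$

*(c) In the complex and real cases respectively,*
$$\mathcal Z_N=\pi^{k^2}\prod_{j=1}^k\frac{(N+j-1)!}{(N+k+j-1)!},\qquad \mathcal Z_N=\pi^{k(2k-1)}\prod_{j=1}^k\frac{(N+2j-2)!}{(N+2k+2j-3)!}.$$

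The square root of a determinant always means the polynomial square root with constant term $1$. Expressions containing $Z^{-1}$, $W^{-1}$ or $1/\Delta$ extend by continuity.

We assume nothing about the parity of $M$ or $N$. The sign in (4) is not printed in [SS], and it equals $1$ for even $M$. It is needed in general: for $k=1$ the block Pfaffian is $-(z_1z_2+|X_{12}|^2)$.

The remaining main result of [SS], Theorem 1.2, is obtained in Section 4.2. We do not treat their later sections on quaternionic ensembles and asymptotics.

## 2. Earlier proofs, and what is new

**Character expansions.** The proof in [SS] uses:

* four Schur function averages from [FR] and [SSD];
* dual Cauchy identities for Schur and Jack polynomials;
* factorisation formulas for zonal polynomials;
* singular value Jacobians, Selberg's integral and three Kaneko–Kadell integrals;
* the Ishikawa–Wakayama summation formula.

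**Other routes.** The Gaussian dualities were obtained with Grassmann variables in [NK, TZ] and with diffusion equations in [G, LZ]. See [F] for a survey.

The truncated dualities follow from the fermionic colour–flavour transformation. This is due to Zirnbauer [Z], and its $\mathrm O(N)$ form is given by Wei and Khoruzhenko [WK]. Its proofs rest on Howe duality, that is, on the irreducibility of the space of invariants under a second group. For applications to moments of characteristic polynomials see [FK, WK].

Akemann and Vernizzi [AV] derived the Gaussian determinant from the joint eigenvalue density. The Gaussian Pfaffian can be derived similarly from the more complicated real density; see [SK] and the references in [SS].

**This paper.** What is new is the proof, which has two simplifications.

1. *The Haar duality is deduced from the Gaussian one.* Positivity of the polar factor identifies the invariants, and one change of variables finishes the argument. This replaces Howe duality in one route, and the zonal and Kaneko–Kadell integrals in the other. Formulas (1) and (3) are proved from first principles.
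2. *One QR computation gives all four closed forms.* It reduces them to moments of the length of a Gaussian vector. This replaces the eigenvalue densities, or the four imported Schur averages. It uses only the textbook facts stated in Section 4.1. For the complex Ginibre theorem, Section 4.4 removes even those.

Several ingredients are classical. Section 3.2 is the usual Grassmann computation. Step 2 of Section 3.3 proves Berezin's reproducing formula, whose connection with this subject is discussed in [FK]. Section 3.4 uses Hua's method [H]. Evaluating a matrix average on a highest weight vector is the standard device for gamma integrals on cones [FKo]. Step 1 of Section 3.3 amounts to a case of the first fundamental theorem of invariant theory, which has a different probabilistic proof in [D].

## 3. The dualities

### 3.1 One identity

Consider the exterior algebra on generators $\xi_1,\dots,\xi_d$. Declare the increasing monomials $\xi_S$ orthonormal, with the inner product linear in its second argument.

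For a $d\times d$ matrix $C$, let $\Lambda(C)$ be the algebra endomorphism $\xi_t\mapsto\sum_sC_{st}\xi_s$. Its matrix entries are the minors of $C$. Thus $\Lambda$ respects products and adjoints, and
$$\operatorname{tr}\Lambda(C)=\det(I+C).$$
For antisymmetric $B$ put
$$e(B)=\exp\sum_{s<t}B_{st}\xi_s\xi_t=\sum_S\operatorname{Pf}(B_S)\,\xi_S .$$
Then $\Lambda(C)e(B)=e(CBC^{\mathsf T})$.

Adjoin further anticommuting generators $\eta_1,\dots,\eta_d$. An operator $F$ is determined by its generating function $[F]=\sum_S(F\xi_S)\eta^S$, where $\eta^S$ is the monomial in decreasing order. Since $\xi_S\eta^S=\prod_{s\in S}\xi_s\eta_s$, we have
$$[\Lambda(C)]=\exp\sum_{s,t}C_{st}\xi_s\eta_t,\qquad [e(B)e(B')^*]=\exp\sum_{s<t}\big(B_{st}\xi_s\xi_t+\overline{B'_{st}}\,\eta_t\eta_s\big).\tag{5}$$
The trace of $F$ is the coefficient of $\prod_s\xi_s\eta_s$ in $[F]\exp\sum_s\xi_s\eta_s$. Taking $F=e(B)e(B')^*$ gives
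$$\langle e(B'),e(B)\rangle=(-1)^{d(d-1)/2}\operatorname{Pf}\begin{pmatrix}B&I\\-I&B'^\dagger\end{pmatrix}=\det(I+BB'^\dagger)^{1/2}.\tag{6}$$

Now take $d=2kn$, with generators $\xi_{ia}$ for $i\le 2k$ and $a\le n$. For $A\in\mathbb F^{n\times n}$ put
$$\hat A=\operatorname{diag}(A^{(1)},\dots,A^{(2k)}),\qquad A^{(i)}=A\ \ (i\le k),\qquad A^{(i)}=\bar A\ \ (i>k).$$
For $X\in\mathcal X$ put $\tilde X=X$ in the real case, and $\tilde X=\begin{pmatrix}0&X\\-X^{\mathsf T}&0\end{pmatrix}$ in the complex case. Finally put
$$B_X=\tilde X\otimes I_n,\qquad v(X)=e(B_X).$$

**Proposition 1.** *Suppose that $A$ is an $n\times n$ Ginibre matrix and $X$ is Gaussian, or that $A$ is Haar in $\mathcal U_n$ and $X$ has law $\mu_n$. Then*
$$\mathbb E\,\Lambda(\hat A)=\mathbb E\,v(X)v(X)^*.\tag{7}$$

We first deduce the dualities. Multiply (7) by $\Lambda(C)$, take the trace and use (6). For every matrix $C$ this gives
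$$\mathbb E\det(I+C\hat A)=\mathbb E\det(I+CB_XC^{\mathsf T}B_X^\dagger)^{1/2}.\tag{8}$$

For Ginibre $T$ take $n=M$ and $A=T$. In the real case, $C=-Z^{-1}\otimes\Omega$ turns (8) into (3).

In the complex case take $C=-\operatorname{diag}(Z^{-1}\otimes\Omega,\;W^{-1}\otimes\Sigma^{\mathsf T})$, and note that $\det(w-\Sigma^{\mathsf T}\bar A)=\det(w-\Sigma A^\dagger)$. The matrix on the right of (8) is then block diagonal. Each of its two blocks has determinant $\det(I+Z^{-1}XW^{-1}X^\dagger\otimes\Omega\Sigma)$, which gives (1).

For truncated $T$, take $n=N$ and let $A$ be the Haar matrix. Use the same choices of $C$, with $\Omega$ and $\Sigma$ padded by zeros to size $N$.

The first equality in (2) follows from (1) by a Schur complement. The first equality in (4) follows from (3), because the block Pfaffian has square $\det(Z)^2\det(I+Z^{-1}XZ^{-1}X^\dagger)$ and equals $(-1)^k\det Z$ at $X=0$.

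### 3.2 Proof of Proposition 1: Gaussian matrices

Let $\mathcal E$ be the set of positions $i<j$ of the free entries of $\tilde X$. It consists of all pairs in the real case, and of the pairs $i\le k<j$ in the complex case. In both cases, for $i<j$,
$$\mathbb E\,A^{(i)}_{ab}A^{(j)}_{ab}=\mathbf 1_{(i,j)\in\mathcal E}.$$

If $\ell$ is a linear form in centred Gaussians with commuting nilpotent coefficients, then $\mathbb Ee^\ell=e^{\mathbb E\ell^2/2}$. Apply this to (5), using $(\xi_{ia}\eta_{ib})^2=0$:
$$\mathbb E[\Lambda(\hat A)]=\exp\sum_{(i,j)\in\mathcal E}\sum_{a,b}\xi_{ia}\eta_{ib}\,\xi_{ja}\eta_{jb},\qquad
\mathbb E[v(X)v(X)^*]=\exp\sum_{(i,j)\in\mathcal E}\sum_{a,b}\xi_{ia}\,\xi_{ja}\eta_{jb}\,\eta_{ib}.$$
These agree, because $\xi_{ja}\eta_{jb}$ commutes with $\eta_{ib}$. ∎

### 3.3 Proof of Proposition 1: Haar matrices

Write $n=N$, and let $\mathcal V$ be the span of all the vectors $v(X)$. We show that both sides of (7) are the orthogonal projection onto $\mathcal V$.

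**Step 1: the left side.** For Haar $U$, the operator $P=\mathbb E\Lambda(\hat U)$ is the average of a unitary representation, so it is an orthogonal projection.

Let $G=UH$ be the polar decomposition of an $N\times N$ Ginibre matrix. By left invariance, $U$ is Haar and independent of $H$. The Gaussian case gives
$$P\cdot\mathbb E\Lambda(\hat H)=\mathbb E_{\rm Gauss}\,v(X)v(X)^*.$$
The operator $\Lambda(\hat H)$ is positive definite, so its mean is invertible. Hence the left side has the same range as $P$. The right side is self-adjoint with kernel $\mathcal V^\perp$, so its range is $\mathcal V$. Thus $P$ projects onto $\mathcal V$.

**Step 2: the right side.** Put $\delta(V,X)=\det(I+V^\dagger X)$ and $d\nu=\delta(X,X)^{-p}dX$. The measure $\nu$ is finite, by Section 3.4 with $N=0$. We use the matrix version of a rotation of the Riemann sphere.

**Lemma 2.** *For each $Y\in\mathcal X$ there are a polynomial $\chi$ with $\chi(Y)\ne0$ and a birational map $X\mapsto X'$ of $\mathcal X$, defined where $\chi\neq0$, such that $Y'=0$, the map preserves $\nu$, and*
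$$\delta(V,X)=\overline{\chi(V)}\;\delta(V',X')\;\chi(X).\tag{9}$$

*Proof.* Put $a=(I+YY^\dagger)^{-1/2}$, $b=(I+Y^\dagger Y)^{-1/2}$ and
$$g=\begin{pmatrix}a&-aY\\ bY^\dagger&b\end{pmatrix},\qquad c_X=b(I+Y^\dagger X),\qquad \tilde c_X=(I+XY^\dagger)a .$$
The matrix $g$ is unitary. Since $aY=Yb$, replacing $Y$ by $-Y$ gives its inverse. Let $\chi(X)=\det c_X=\det\tilde c_X$, and define $X'$ by the first of the equations
$$g\binom XI=\binom{X'}Ic_X,\qquad (I,\,-X)\,g^\dagger=\tilde c_X\,(I,\,-X').$$
The second equation holds because its left side has first block $\tilde c_X$ and annihilates $g\binom XI$. Explicitly,
$$X'=a(X-Y)c_X^{-1}=\tilde c_X^{-1}(X-Y)b .$$
For antisymmetric $X,Y$ we have $a^{\mathsf T}=b$ and $c_X^{\mathsf T}=\tilde c_X$, so $X'$ is antisymmetric. The inverse map is the one built from $-Y$.

Unitarity of $g$ gives
$$I+V^\dagger X=c_V^\dagger(I+V'^\dagger X')c_X,\qquad X-V=\tilde c_V(X'-V')c_X .$$
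The first identity is (9) after taking determinants. By the second, the differential of the map is $\dot X\mapsto\tilde c_X^{-1}\dot Xc_X^{-1}$, whose complex determinant on $\mathcal X$ is $\chi(X)^{-p}$. Thus $dX'=|\chi(X)|^{-2p}dX$, and (9) shows that $\nu$ is preserved. ∎

Put $h(V,X)=\langle v(V),v(X)\rangle$. By (6), $h^2=\delta^{\beta N}$, so
$$d\mu_N=\frac{d\nu}{\mathcal Z_N\,h(X,X)} .$$
In particular $\mathbb E\|v(X)\|^2<\infty$, so $J=\mathbb E\,v(X)v(X)^*$ exists. Fix $Y$. Then
$$\frac{h(V,X)\,h(X,Y)}{h(X,X)}=h(V,Y)\,\frac{h(V',X')}{h(X',X')} .$$
Indeed, the squares of the two sides agree by (9). Both sides are rational in the real coordinates of $(V,X)$, and both equal $h(Y,Y)>0$ at $V=X=Y$, so the signs agree too.

Integrate this identity against the invariant measure $d\nu/\mathcal Z_N$:
$$\langle v(V),Jv(Y)\rangle=h(V,Y)\;\mathbb E\,h(V',X)=\langle v(V),v(Y)\rangle .$$
The last equality holds because $h(V',\cdot)$ is a holomorphic polynomial with constant term $1$, and $\mu_N$ is invariant under $X\mapsto e^{i\theta}X$. By continuity the outer equality holds for all $V$.

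Since $J$ takes values in $\mathcal V$ and vanishes on $\mathcal V^\perp$, it is the projection onto $\mathcal V$. ∎

### 3.4 The constants

We prove (c) for every integer $N\ge0$. For a positive definite $m\times m$ matrix $H$, put $q=x^\dagger H^{-1}x$. Polar coordinates give, for $s>m$,
$$\int_{\mathbb C^m}(1+q)^{-s}dx=\pi^m\frac{\Gamma(s-m)}{\Gamma(s)}\det H.\tag{10}$$

*Complex case.* Let $X=(X_1,x)$ have size $k\times r$, and put $H=I+X_1X_1^\dagger$. Then $\det(I+XX^\dagger)=(1+q)\det H$. Integrate out the columns $r=k,\dots,1$, using (10) with $m=k$ and $s=N+k+r$. The product of the resulting factors is the stated constant.

*Real case.* Let $X=\begin{pmatrix}X_1&x\\-x^{\mathsf T}&0\end{pmatrix}$ have size $r+1$. Put $H=I+X_1X_1^\dagger$ and $y=X_1\bar x$. The matrix $H^{-1}X_1$ is antisymmetric, and $X_1^\dagger H^{-1}X_1=I-\bar H^{-1}$. Hence $x^\dagger H^{-1}y=0$ and $y^\dagger H^{-1}y=|x|^2-q$. A Schur complement now gives
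$$\det(I+XX^\dagger)=\det\begin{pmatrix}H+xx^\dagger&-y\\-y^\dagger&1+|x|^2\end{pmatrix}=(1+q)^2\det H .$$
Apply (10) with $m=r$ and $s=N+2r$, for $r=2k-1,\dots,1$:
$$\mathcal Z_N=\prod_{r=1}^{2k-1}\pi^r\frac{(N+r-1)!}{(N+2r-1)!}.$$
Cancelling common factorials gives (c). ∎

## 4. Determinants and Pfaffians

For a finite set $L$ of nonnegative integers, put $\Delta_L(x)=\det[x_i^{\,l}]$, with the columns $l\in L$ in increasing order. Identify a partition $\lambda_1\ge\dots\ge\lambda_M\ge0$ with the set $L$ of the numbers $l_i=\lambda_i+M-i$. The Schur polynomial is $s_\lambda=\Delta_L/\Delta$. On a matrix it is evaluated at the eigenvalues.

Laplace expansion of the Vandermonde determinant $\Delta(x_1,\dots,x_M,z_1,\dots,z_m)$ along its first $M$ rows gives
$$\Delta(z)\prod_{j=1}^m\det(z_j-T)=\sum_L(-1)^{|\lambda|}s_\lambda(T)\,\Delta_{L^c}(z).\tag{11}$$
Here $L$ runs over the $M$-element subsets of $\{0,\dots,M+m-1\}$, and $L^c$ is the complement in that set.

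### 4.1 Averaging by QR

We use the following textbook facts [B]. The polynomial $s_\lambda$ is the character of an irreducible polynomial representation $\rho=\rho_\lambda$ of $\mathrm{GL}_M(\mathbb C)$ with $\rho(A^\dagger)=\rho(A)^*$. There is a unit vector $u$ such that
$$\rho(R)u=\prod_iR_{ii}^{\lambda_i}\,u\qquad\text{for upper triangular }R .$$
For Haar $Q\in\mathrm U(M)$ and fixed operators $F,F'$, Schur orthogonality says
$$\mathbb E\,\operatorname{tr}(\rho_\lambda(Q)F)\,\overline{\operatorname{tr}(\rho_\mu(Q)F')}=\delta_{\lambda\mu}\frac{\operatorname{tr}(FF'^*)}{\dim\rho_\lambda}.$$

For invertible $A$, write $A=QR$ with $Q\in\mathcal U_M$ and $R$ upper triangular with positive diagonal. Put $r^\lambda(A)=\prod_iR_{ii}^{\lambda_i}$. Call $\lambda$ *even* if all its parts are even.

**Lemma 3.** *Let $T$ be almost surely invertible, with finite moments, and with a law invariant under left and right multiplication by $\mathcal U_M$. In the complex and real cases respectively,*
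$$\mathbb E\,s_\lambda(T)\overline{s_\mu(T)}=\delta_{\lambda\mu}\,\mathbb E\,r^{2\lambda}(T),\qquad\qquad \mathbb E\,s_\lambda(T)=\mathbf 1_{\lambda\text{ even}}\,\mathbb E\,r^\lambda(T).$$

*Proof. Complex case.* In $T=QR$, the factor $Q$ is Haar and independent of $R$. So the average equals $\delta_{\lambda\mu}\operatorname{tr}F/\dim\rho$, where $F=\mathbb E\rho(T)^*\rho(T)$. By right invariance and Schur's lemma, $F$ is a scalar. That scalar is $\langle u,Fu\rangle=\mathbb E\,r^{2\lambda}(T)$.

*Real case.* Let $P$ be the average of $\rho$ over $\mathrm O(M)$. For every real invertible $A$,
$$P\rho(A)u=r^\lambda(A)\,Pu .$$
The vectors $\rho(A)u$ span the space, since $\rho$ is polynomial and irreducible. Hence the projection $P$ has range $\mathbb C\,Pu$.

By invariance, $F=\mathbb E\rho(T)$ satisfies $FP=F=PF$. Thus $FPu=PFu=\mathbb E\,r^\lambda(T)\,Pu$, and so $F=\mathbb E\,r^\lambda(T)\,P$. It remains to show that $Pu\ne0$ exactly when $\lambda$ is even.

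If $\lambda_i$ is odd, the reflection in the $i$th coordinate sends $u$ to $-u$, so $Pu=0$. Suppose that $\lambda$ is even. Almost every real matrix has the form $A=R_1^{\mathsf T}R_2$ with $R_1,R_2$ real and upper triangular. For such $A$,
$$\langle u,\rho(A)u\rangle=\langle\rho(R_1)u,\rho(R_2)u\rangle\ge0 .$$
By continuity this function is nonnegative on $\mathrm O(M)$. It equals $1$ at the identity, so $\langle u,Pu\rangle>0$. ∎

**The moments.** For a Ginibre matrix, Gram–Schmidt shows that the $R_{ii}$ are independent, and that $R_{ii}$ is distributed as the length of a standard Gaussian vector in $\mathbb F^{M-i+1}$.

For a truncation, factor an $N\times M$ Gaussian matrix as $Q_0R_0$. Here $Q_0$ is distributed as the first $M$ columns of a Haar matrix and is independent of $R_0$. The $(R_0)_{ii}$ are independent Gaussian lengths in dimensions $N-i+1$. The top $M$ rows of this factorisation read $G=TR_0$, with $G$ Ginibre. Hence $T$ is almost surely invertible, and
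$$\mathbb E\,r^\lambda(T)=\mathbb E\,r^\lambda(G)\big/\mathbb E\,r^\lambda(R_0).$$

The $2t$-th moment of a Gaussian length is $m(m+1)\cdots(m+t-1)$ in $\mathbb C^m$, and $m(m+2)\cdots(m+2t-2)$ in $\mathbb R^m$. Define $\kappa_l$ by $\kappa_0=1$ and $\kappa_l\kappa_{l+1}=\gamma_l$. The ratio $\kappa_{l+2}/\kappa_l=\gamma_{l+1}/\gamma_l$ equals $l+1$ for Ginibre matrices and $(l+1)/(N-M+l+1)$ for truncations. So for both kinds of $T$, Lemma 3 becomes
$$\mathbb E\,s_\lambda(T)\overline{s_\mu(T)}=\delta_{\lambda\mu}\frac{\prod_{l\in L}\gamma_l}{\gamma_0\cdots\gamma_{M-1}}\qquad\text{(complex case)},\tag{12}$$
$$\mathbb E\,s_\lambda(T)=\mathbf 1_{\lambda\text{ even}}\frac{\prod_{l\in L}\kappa_l}{\kappa_0\cdots\kappa_{M-1}}\qquad\text{(real case)}.\tag{13}$$

### 4.2 The determinant

Multiply (11) for $(z,T)$ by (11) for $(w,T^\dagger)$, both with $m=k$. Average using (12), and put $S=L^c$:
$$\Delta(z)\Delta(w)\,\mathcal R=\prod_{j=0}^{k-1}\gamma_{M+j}\sum_{\substack{S\subset\{0,\dots,M+k-1\}\\|S|=k}}\frac{\Delta_S(z)\Delta_S(w)}{\prod_{l\in S}\gamma_l}.\tag{14}$$
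By Cauchy–Binet the sum is $\det[K_{M+k}(z_iw_j)]$. This completes (2).

For Ginibre matrices, write $S=\{\mu_j+k-j\}_{j=1}^k$. Then (14) reads
$$\mathcal R=\prod_{j=0}^{k-1}(M+j)!\sum_{\mu_1\le M}\frac{s_\mu(z)s_\mu(w)}{\prod_j(\mu_j+k-j)!}.$$
Without the restriction on $\mu_1$, the sum is $\det[e^{z_iw_j}]/(\Delta(z)\Delta(w))$. For positive $z,w$ the summands are positive, so the restricted sum is this total times $\mathbb P(\mu_1\le M)$ for the normalised weights. This is [SS, Theorem 1.2].

### 4.3 The Pfaffian

Take $m=2k$ in (11). The part $\lambda_i$ counts the elements of $L^c$ below $l_i$. Since $|L^c|=2k$, the partition $\lambda$ is even exactly when every maximal run of consecutive integers in $L^c$ has even length. Equivalently, $L^c$ is a disjoint union of $k$ pairs $\{t_j,t_j+1\}$, and these pairs are then unique. By (13),
$$\Delta(z)\,\mathcal R=\prod_{j=0}^{k-1}\gamma_{M+2j}\sum_{S=\bigsqcup_j\{t_j,t_j+1\}}\frac{\Delta_S(z)}{\gamma_{t_1}\cdots\gamma_{t_k}} .$$

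Take anticommuting generators $\xi_1,\dots,\xi_{2k}$, and put $\theta_t=\sum_iz_i^t\xi_i$. The last sum is the coefficient of $\xi_1\cdots\xi_{2k}$ in
$$\prod_{t=0}^{M+2k-2}\Big(1+\frac{\theta_t\theta_{t+1}}{\gamma_t}\Big)=\exp\sum_{t=0}^{M+2k-2}\frac{\theta_t\theta_{t+1}}{\gamma_t}=\exp\sum_{i<j}(z_j-z_i)K_{M+2k-1}(z_iz_j)\,\xi_i\xi_j .$$
That coefficient is the Pfaffian in (4). The theorem is proved. ∎

### 4.4 Remark: the complex Ginibre case without representations

For a complex Ginibre matrix $G$, formula (12) also follows by differentiation, using an argument of Harish-Chandra [HC].

Put $\partial_{ab}=\partial/\partial G_{ab}$, $D_{ab}=\partial_{ba}$ and $\mathcal L=\frac12\operatorname{tr}D^2$. Checking on monomials shows that $\mathbb E\,f(G)g(G^\dagger)=(g(D)f)(0)$ for polynomials $f,g$.

Add entries $\varepsilon,\varepsilon'$ to $\operatorname{diag}(x)$ at positions $(a,b)$ and $(b,a)$. To leading order, this moves $x_a$ and $x_b$ by $\pm\varepsilon\varepsilon'/(x_a-x_b)$. Since $\Delta$ is harmonic, every conjugation-invariant $f$ therefore satisfies
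$$\Delta\,\mathcal Lf=\tfrac12\sum_a\partial_{x_a}^2(\Delta f)$$
on diagonal matrices.

For $g$ homogeneous of degree $t$, the $t$-fold commutator of $\mathcal L$ with multiplication by $g$ is $t!\,g(D)$. The same rule holds for $\frac12\sum_a\partial_{x_a}^2$. Hence $\Delta\,g(D)f=g(\partial_x)(\Delta f)$ for invariant $f,g$.

Take $f=s_\lambda$ and $g=s_\mu$. If their degrees differ, the average $c$ in (12) vanishes. Otherwise $c\,\Delta=s_\mu(\partial_x)\Delta_L$. Applying $\Delta(\partial_x)$ gives
$$c\prod_i(M-i)!=\delta_{\lambda\mu}\prod_il_i!,$$
which is (12). Together with Sections 3.1, 3.2 and 4.2 and the expansion (11), this proves [SS, Theorem 1.1] by linear algebra and calculus alone.
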